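\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\PSL{\mathsf{PSL}_2(\Z)}
\def\one{\mathbf{1}}

\title{An elementary count of the subgroups of the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size of a finitely generated subgroup of $\PSL$ is the number of vertices of its Stallings graph. Bassino, Nicaud and Weil determined the growth of the number of size $n$ subgroups, using the saddle point method and Bender's theorem on divergent series. We give a short proof which needs neither, and rests on Stirling's formula and the binomial series. It yields an asymptotic equivalent with its first correction term. We also recover their results on the expected isomorphism type of a subgroup and on its large deviations.
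\end{abstract}

\tableofcontents

\section{Introduction}

The modular group $\PSL$ is the free product $\langle a,b\mid a^2=b^3=1\rangle$. Its subgroups of index $n$ therefore correspond to rooted transitive actions of an involution and a permutation of order dividing 3 on $n$ points, and their enumeration is an old subject.

In 1949, Hall \cite{Hall} counted the finite index subgroups of a free group by isolating the orbit of one point. Dey \cite{Dey} carried this over to free products in 1965. In 1976, Newman \cite{Newman} found the asymptotic number of index $n$ subgroups of $\PSL$, building on estimates of Moser and Wyman \cite{MW}, and in 1996 M\"uller \cite{Muller} obtained full expansions for a wide class of free products.

A finitely generated subgroup of infinite index also has a finite description, its Stallings graph \cite{Stallings,Gitik,KMW}. The number of vertices of this graph is the \emph{size} of the subgroup. In 2020, Bassino, Nicaud and Weil \cite[Thm 7.3]{BNW} proved that the number $H_n$ of size $n$ subgroups of $\PSL$ satisfies
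\[
H_n=\Theta\left(n^{\frac n6+\frac12}\exp\left(-\frac n6+n^{\frac23}+n^{\frac12}+\frac13n^{\frac13}\right)\right).
\]
They count the possible sets of $a$-edges and of $b$-edges with a saddle point theorem \cite[Cor.~VIII.2]{FS}, solving the saddle point equation by successive approximations. They then show that these edges usually form a connected graph, by a lengthy verification of the hypotheses of Bender's theorem \cite{Bender}. We know of no other proof. The later paper \cite{BNW2} deals with exact counting and random generation, and the general results of Monteil and Nurligareev \cite{MN} on connectedness again rely on Bender's theorem.

Our purpose is to give a simpler proof. It shows that the factor hidden in $\Theta$ is $e^{-17/36}(12\pi)^{-1/2}\,(1-n^{-1/6}+\O(n^{-1/3}))$.

Sections~\ref{sec:description} and~\ref{sec:strategy} reduce the problem to the enumeration of graphs. This reduction is the one in \cite{BNW}. We prove it again, so that no result of that paper is assumed.

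The main simplification is in Sections~\ref{sec:digression} and~\ref{sec:coefficients}. The generating series for the $a$-edges and for the $b$-edges are both of the form $\exp(((1+z)^d-1)/d)$. Their coefficients are thus sums of positive terms, as in Dobi\'nski's formula for the Bell numbers \cite{Dobinski}. Such sums are traditionally estimated by locating the largest term, approximating the nearby terms and bounding the tails (see \cite{deBruijn}). Instead, we squeeze the whole sum using the exponential series and the binomial series, both of which are summed exactly. There is no integral, no implicit equation and no splitting of the range.

In Section~\ref{sec:asymptotics}, connectedness follows in a few lines from Hall's decomposition and a standard convexity argument, and the estimate for $H_n$ is then immediate. The statistics of the isomorphism type come from a ratio of factorials. This covers all the asymptotic statements of \cite[Sec.~7]{BNW}. The random samplers and the special families of subgroups also studied in that paper are not considered here.

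\section{Subgroups of $\PSL$ as graphs}\label{sec:description}

A word on $\{a,b,b^{-1}\}$ is \emph{normal} if it alternates between $a$ and $b^{\pm1}$. Each element of $\PSL$ is represented by exactly one normal word.

\subsection{Stallings graphs and reduced graphs}

The \emph{Schreier graph} of a subgroup $H$ has the cosets $Hg$ as vertices, is rooted at $H$, and has a $c$-edge from $Hg$ to $Hgc$ for $c\in\{a,b\}$. We treat $a$-edges as undirected, and read $b^{-1}$ when crossing a $b$-edge backwards. A path is normal if its label is. The \emph{Stallings graph} $\Gamma(H)$ is the union of the normal closed paths at the root, including the empty one.

An \emph{$a$-block} is a vertex with an $a$-loop, or two vertices joined by an $a$-edge. A \emph{$b$-block} is a vertex with a $b$-loop, two vertices joined by one directed $b$-edge (an \emph{isolated} $b$-edge), or a directed $b$-triangle. A finite connected rooted graph is \emph{reduced} if its $a$-edges form disjoint $a$-blocks, its $b$-edges form disjoint $b$-blocks, and each vertex other than the root lies in a block of each kind.

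\begin{lemma}\label{lm:bijection}
The map $H\mapsto\Gamma(H)$ is a bijection from the finitely generated subgroups of $\PSL$ to the isomorphism classes of reduced graphs.
\end{lemma}

\begin{proof}
A non-root vertex of $\Gamma(H)$ is interior to a normal closed path at the root. So it meets edges of both kinds, and it can be reached by a normal path ending with either kind of letter. It follows that a $c$-edge of the Schreier graph between two vertices of $\Gamma(H)$ lies on a normal closed path $uc{u'}^{-1}$ at the root (take $u$ or $u'$ empty if the corresponding vertex is the root). Thus $\Gamma(H)$ is an induced subgraph, and its edges form blocks as required.

If $H$ is finitely generated, the closed paths labeled by its generators visit a finite set of vertices. Putting a product of these paths and their reverses in normal form only takes shortcuts, so $\Gamma(H)$ is finite, hence reduced. It determines $H$, as the set of values of its closed paths at the root.

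Conversely, let $\Gamma$ be reduced, with $n$ vertices. Complete each isolated $b$-edge to a triangle with a new vertex. Then, in successive rounds, attach to each vertex lacking an $a$-block (resp.\ a $b$-block) a two-vertex $a$-block (resp.\ a triangle) whose other vertices are new. The limit describes a transitive action of $\PSL$, so it is the Schreier graph of the stabilizer $H$ of the root. It contains $\Gamma$ as an induced subgraph. A normal path changes block at every step, so once it leaves $\Gamma$ it visits ever newer vertices and never returns. Therefore $\Gamma(H)\subseteq\Gamma$.

Now let $u$ label a shortest path in $\Gamma$ from the root to a vertex $v$. It is normal, since any two vertices of a block are adjacent. Extend it in $\Gamma$ to a normal path $uw$, stopping at the root or when $|w|=n$. Return to the root by a shortest path $w'$, so that $|w'|\le|w|$. Right multiplication by a letter disturbs at most the last letter of a normal word. Hence the normal form of $uww'\in H$ begins with $u$, and $v$ is in $\Gamma(H)$. So $\Gamma(H)=\Gamma$, and $H$ is finitely generated because this graph is finite.
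\end{proof}

If the root of $\Gamma(H)$ lacks a block of some kind, add a loop of that kind there, and call the result $\overline\Gamma(H)$. We say that $H$ is \emph{cyclically reduced} if no loop is added. We write $\ell_2$, $\ell_3$ and $k_3$ for the numbers of $a$-loops, $b$-loops and isolated $b$-edges of a graph. For a subgroup $H$, these always refer to $\overline\Gamma(H)$.

\subsection{The isomorphism type}

This subsection is only used in Section~\ref{sec:type}. We need Kurosh's theorem in the following form \cite[Sec.~I.5]{Serre}. Let $B$ be the bipartite graph whose vertices are the orbits of $\langle a\rangle$ and the orbits of $\langle b\rangle$ on the cosets of $H$, each coset being an edge between its two orbits. Then
\[
H\cong\Z_2^{*r_2}*\Z_3^{*r_3}*F_r,
\]
where $r_2$ and $r_3$ count the cosets fixed by $a$ and by $b$, and the free group $F_r$ is the fundamental group of $B$. We call $(r_2,r_3,r)$ the \emph{isomorphism type} of $H$.

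If $H$ has size $n$, the vertices of $\Gamma(H)$ are the $n$ edges of a connected subgraph of $B$, which has one vertex for each block of $\overline\Gamma(H)$. There are $\frac12(n+\ell_2)+\frac13(n+2\ell_3+k_3)$ such blocks. The completion in Lemma~\ref{lm:bijection} creates no fixed point, and only attaches trees to this subgraph. So $r$ is $n+1$ minus the number of blocks, and
\begin{equation}\label{eq:type}
r_2\in\{\ell_2-1,\ell_2\},\qquad r_3\in\{\ell_3-1,\ell_3\},\qquad \frac n2-3r=k_3+\frac32\ell_2+2\ell_3-3.
\end{equation}

\section{Counting strategy}\label{sec:strategy}

As in \cite{BNW}, a \emph{$\tau_2$-structure} (resp.\ \emph{$\tau_3$-structure}) of size $n$ is a family of $a$-blocks (resp.\ $b$-blocks) whose vertex sets partition $\{1,\dots,n\}$. For $d\in\{2,3\}$, let $t_d(n)$ be the number of $\tau_d$-structures of size $n$, and let
\[
A_n=\frac{t_2(n)\,t_3(n)}{n!}.
\]
A \emph{pair} is the graph formed by a $\tau_2$-structure and a $\tau_3$-structure of the same size. We write $\P$ and $\E$ for the uniform distribution on pairs of size $n$, $\mathcal C$ for the event that the pair is connected, and $p_n=\P(\mathcal C)$.

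Let $n\ge2$. The root of a reduced graph then lacks at most one block. So a reduced graph on $\{1,\dots,n\}$ amounts to a connected pair together with a choice of either a vertex, which becomes the root, or a loop, which is erased and whose vertex becomes the root. An automorphism fixing the root is trivial, because a path from the root is determined by its label. Each size $n$ subgroup thus arises from exactly $n!$ reduced graphs on $\{1,\dots,n\}$, and
\begin{equation}\label{eq:H}
H_n=A_n\,\E\big[(n+\ell_2+\ell_3)\,\one_{\mathcal C}\big].
\end{equation}
Among these subgroups, $nA_np_n$ are cyclically reduced.

In a $\tau_d$-structure, a block with $d$ vertices has $d$ automorphisms and a smaller block has only one. The number of structures with $c_i$ blocks of size $i$, where $\sum_i ic_i=n$, is therefore
\begin{equation}\label{eq:profile}
\frac{n!}{d^{c_d}\,c_1!\cdots c_d!}.
\end{equation}
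Consequently $\sum_n t_d(n)z^n/n!$ is $\exp(z+z^2/2)$ for $d=2$, and $\exp(z+z^2+z^3/3)$ for $d=3$. In both cases it equals
\[
\exp\left(\frac{(1+z)^d-1}d\right)=e^{-1/d}\sum_{m\ge0}\frac{(1+z)^{dm}}{d^m\,m!},
\]
and hence
\begin{equation}\label{eq:dobinski}
t_d(n)=e^{-1/d}\sum_{m\ge n/d}\frac{(dm)!}{d^m\,m!}\cdot\frac1{(dm-n)!}.
\end{equation}

\begin{remark}
Identities such as \eqref{eq:dobinski} are well known as Dobi\'nski-type relations \cite{BHPS}. For $t_3$, the same expansion in powers of $1+z$ underlies a formula of Kruchinin recorded in \cite{OEIS}.
\end{remark}

\section{Digression: a Poisson average}\label{sec:digression}

The next lemma takes the place of the saddle point method. Note that its upper bound is just $1+y/n$ when $x=n+y$.

\begin{lemma}\label{lm:poisson}
Let $n\ge1$ be an integer, let $0<y<x$, and let $J$ be a Poisson variable of mean $y$. Then $W=e^x\left(\frac{n+J}{ex}\right)^{n+J}$ satisfies
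\[
W\ge1\qquad\text{and}\qquad \E[W]\le\frac x{x-y}\;e^{x-y-n}\left(\frac n{x-y}\right)^n.
\]
\end{lemma}

\begin{proof}
For the first claim, raise the inequality $e^{x/N-1}\ge x/N$ to the power $N=n+J$. For the second, the sequence $(N/e)^N/N!$ decreases, since $(1+1/N)^N<e$. Thus $\left(\frac{n+j}e\right)^{n+j}\le\left(\frac ne\right)^n\frac{(n+j)!}{n!}$, and
\[
\E[W]\le e^{x-y}\left(\frac n{ex}\right)^n\sum_{j\ge0}\binom{n+j}j\left(\frac yx\right)^j
=e^{x-y}\left(\frac n{ex}\right)^n\left(1-\frac yx\right)^{-n-1}.\qedhere
\]
\end{proof}

\section{Asymptotic behavior of $t_2(n)$, $t_3(n)$ and $A_n$}\label{sec:coefficients}

\begin{proposition}\label{prop:t}
We have
\begin{align*}
t_2(n)&=\frac1{\sqrt2}\left(\frac ne\right)^{\frac n2}\exp\left(n^{\frac12}-\frac14+\O(n^{-\frac13})\right),\\
t_3(n)&=\frac1{\sqrt3}\left(\frac ne\right)^{\frac{2n}3}\exp\left(n^{\frac23}+\frac13n^{\frac13}-\frac29+\O(n^{-\frac13})\right).
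\end{align*}
\end{proposition}

\begin{proof}
Let $\theta=1-1/d$, $x=n+n^\theta$ and $y=x^\theta$, and let $J$ and $W$ be as in Lemma~\ref{lm:poisson}. By Stirling's formula, uniformly for $N=dm\ge n$,
\[
\frac{(dm)!}{d^m\,m!}=\sqrt d\left(\frac Ne\right)^{\theta N}\big(1+\O(n^{-1})\big).
\]
For $N=n+J$ we have $(N/e)^{\theta N}=e^{-\theta x}\,y^{n+J}\,W^\theta$. Summing \eqref{eq:dobinski} over $j=dm-n$ therefore gives
\begin{equation}\label{eq:average}
t_d(n)=\sqrt d\;e^{-1/d}\;y^ne^{y-\theta x}\;\E\big[W^\theta\,\one_{d\mid n+J}\big]\,\big(1+\O(n^{-1})\big).
\end{equation}

Write $x-y=n-\delta$. Then $\delta=x^\theta-n^\theta$, so $0\le\delta\le n^{2\theta-1}\le n^{1/3}$ by the mean value theorem. Lemma~\ref{lm:poisson} yields
\[
\E[W]\le\frac{n+n^\theta}{n-\delta}\;e^{-\delta}\left(1-\frac\delta n\right)^{-n}
=\frac{n+n^\theta}{n-\delta}\;e^{\O(\delta^2/n)}=1+\O(n^{-\frac13}).
\]
Since $1\le W^\theta\le W$, replacing $W^\theta$ by 1 changes the expectation in \eqref{eq:average} by at most $\E[W]-1=\O(n^{-1/3})$. What remains is
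\[
\P(d\text{ divides }n+J)=\frac1d\sum_{\omega^d=1}\omega^ne^{y(\omega-1)}=\frac1d+\O(e^{-y}).
\]
Thus
\begin{equation}\label{eq:closed}
t_d(n)=\frac{e^{-1/d}}{\sqrt d}\;y^ne^{y-\theta x}\,\big(1+\O(n^{-\frac13})\big).
\end{equation}

Finally, let $\eta=n^{-1/d}$, so that $x=n(1+\eta)$ and $y=n\eta(1+\eta)^\theta$. Then
\[
y^ne^{y-\theta x}=\left(\frac ne\right)^{\theta n}e^{n g(\eta)},\qquad\text{where}\quad g(\eta)=\eta(1+\eta)^\theta+\theta\big(\log(1+\eta)-\eta\big).
\]
We have $g(\eta)=\eta+\frac14\eta^2+\O(\eta^3)$ for $d=2$, and $g(\eta)=\eta+\frac13\eta^2+\frac19\eta^3+\O(\eta^4)$ for $d=3$. Substituting in \eqref{eq:closed} gives both formulas.
\end{proof}

\begin{remark}
The estimates themselves are known. The equivalent of $t_2(n)$ goes back to Chowla, Herstein and Moore \cite{CHM}, see also \cite{MW}. That of $t_3(n)$ is stated by Kot\v{e}\v{s}ovec, with a further term, in \cite{OEIS}. We have not seen the derivation through Lemma~\ref{lm:poisson} elsewhere.
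\end{remark}

Multiplying the two estimates and dividing by $n!$, we get
\begin{equation}\label{eq:A}
A_n=\frac{e^{-\frac{17}{36}}}{\sqrt{12\pi}}\;e^{F(n)}\big(1+\O(n^{-\frac13})\big),
\end{equation}
where
\[
F(u)=\frac u6\log u-\frac u6+u^{\frac23}+u^{\frac12}+\frac13u^{\frac13}-\frac12\log u.
\]
As $F'(u)=\frac16\log u+\O(u^{-1/3})$, it follows that, for each fixed $k$,
\begin{equation}\label{eq:ratio}
\frac{A_{n-k}}{A_n}=n^{-\frac k6}\big(1+\O(n^{-\frac13})\big).
\end{equation}

\section{Asymptotics of the subgroups of size $n$}\label{sec:asymptotics}

\subsection{The number of subgroups}

\begin{theorem}\label{thm:connected}
A uniform random pair of size $n$ is connected with probability
\[
p_n=1-n^{-\frac16}+\O(n^{-\frac13}).
\]
\end{theorem}

\begin{proof}
The component of vertex 1 has $k$ vertices in exactly $\binom{n-1}{k-1}\cdot p_k\,k!\,A_k\cdot(n-k)!\,A_{n-k}$ of the $n!\,A_n$ pairs. Hence
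\begin{equation}\label{eq:hall}
1-p_n=\sum_{k=1}^{n-1}\frac kn\;p_k\;\frac{A_kA_{n-k}}{A_n}.
\end{equation}
Since $F''(u)\sim\frac1{6u}$, we can fix an integer $s\ge8$ such that $F$ is convex on $[s,\infty)$. For $s\le k\le n-s$ we then have $F(k)+F(n-k)\le F(s)+F(n-s)$. By \eqref{eq:A} and \eqref{eq:ratio}, the corresponding terms of \eqref{eq:hall} are uniformly $\O(A_{n-s}/A_n)=\O(n^{-4/3})$, and their sum is $\O(n^{-1/3})$.

A bounded number of terms remain. By \eqref{eq:ratio}, each is $\O(n^{-1/3})$, except for $k=n-1$ (for $k=1$, use the factor $k/n$). As $A_1=1$, we obtain
\[
1-p_n=p_{n-1}\,n^{-\frac16}+\O(n^{-\frac13}).
\]
In particular $p_n=1+\O(n^{-1/6})$. Using this for $p_{n-1}$ on the right-hand side ends the proof.
\end{proof}

\begin{remark}
Equation~\eqref{eq:hall} is Hall's decomposition \cite{Hall}, and the role of $\sum_kA_kA_{n-k}$ in questions of connectedness was identified by Wright \cite{Wright}. Bounding the middle terms of this sum by one near its ends is a standard device, see for instance \cite[Sec.~2.3]{MN}.
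\end{remark}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
The number of size $n$ subgroups of $\PSL$ is
\[
H_n=\frac{e^{-\frac{17}{36}}}{\sqrt{12\pi}}\;n^{\frac n6+\frac12}\exp\left(-\frac n6+n^{\frac23}+n^{\frac12}+\frac13n^{\frac13}\right)\left(1-n^{-\frac16}+\O(n^{-\frac13})\right).
\]
The same estimate holds for the number of cyclically reduced subgroups of size $n$.
\end{theorem}

\begin{proof}
A given vertex carries a loop in $t_d(n-1)$ of the $\tau_d$-structures. By Proposition~\ref{prop:t}, $\E[\ell_d]=n\,t_d(n-1)/t_d(n)=\O(n^{1/d})$. So \eqref{eq:H} reads $H_n=nA_n\,(p_n+\O(n^{-1/2}))$, while the cyclically reduced subgroups number $nA_np_n$. Now apply \eqref{eq:A} and Theorem~\ref{thm:connected}.
\end{proof}

\subsection{The isomorphism type of a random subgroup}\label{sec:type}

We first consider uniform random pairs, and use the familiar method of comparing neighboring probabilities.

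\begin{lemma}\label{lm:tails}
Let $(X,\nu)$ be one of $(\ell_2,n^{1/2})$, $(\ell_3,n^{1/3})$ and $(k_3,n^{2/3})$. Then
\begin{equation}\label{eq:upper}
\P(X\ge\rho\nu+u)\le\rho^{3-u}\qquad\text{for all $\rho>1$ and $u\ge0$.}
\end{equation}
Moreover, for each $0<\varepsilon<1$ there is $0<\gamma<1$ such that $\P(|X-\nu|\ge\varepsilon\nu)=\O(\gamma^\nu)$.
\end{lemma}

\begin{proof}
In each case, $X$ counts the blocks of some size $i<d$ in a $\tau_d$-structure, and $\nu^d=n^i$. Let $Z$ count the vertices in blocks of size other than $i$ and $d$, so that $Z$ is respectively $0$, $2k_3$ and $\ell_3$. If $X=k$ and $Z=z$, there are $m=(n-z-ik)/d$ blocks of size $d$. Trade $i$ of them for $d$ blocks of size $i$. By \eqref{eq:profile}, for all integers $k,z\ge0$,
\begin{equation}\label{eq:trade}
\P(X=k+d,\,Z=z)=\frac{d^i\,m(m-1)\cdots(m-i+1)}{(k+1)\cdots(k+d)}\;\P(X=k,\,Z=z).
\end{equation}
(If no structure has $X=k$ and $Z=z$, both sides vanish, since the reverse trade is always possible.)

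As $dm\le n$, we deduce that $\P(X=k+d)\le(\nu/k)^d\,\P(X=k)$ for $k\ge1$. Hence $\P(X\ge h+d)\le\rho^{-d}\,\P(X\ge h)$ for all $h\ge\rho\nu$. Iterating $\lfloor u/d\rfloor$ times proves \eqref{eq:upper}. The choice $\rho=1+\varepsilon/2$, $u=\varepsilon\nu/2$ settles the right tail.

For the left tail, \eqref{eq:upper} with $\rho=2$ and $u=n^{2/3}$, applied to $k_3$ and $\ell_3$, shows that $\P(Z>6n^{2/3})\le2^{3-n^{2/3}}\le 2^{3-\nu}$. Let $\sigma=1-\varepsilon/2$. Uniformly for $z\le6n^{2/3}$ and $k\le\sigma\nu$, we have $dm\sim n$. The fraction in \eqref{eq:trade} is then at least $(1+o(1))\sigma^{-d}$, which exceeds $\sigma^{-1}$ for large $n$. So $Q(h)=\P(X\le h,\,Z\le6n^{2/3})$ satisfies $Q(h)\le\sigma\,Q(h+d)$ for $h\le\sigma\nu$. By iteration, $Q((1-\varepsilon)\nu)\le\sigma^{\lfloor\varepsilon\nu/(2d)\rfloor}$, as required.
\end{proof}

\begin{theorem}\label{thm:type}
Let $(r_2,r_3,r)$ be the isomorphism type of a subgroup drawn uniformly among all size $n$ subgroups of $\PSL$, or among the cyclically reduced ones. Let $(Y,\nu)$ be one of
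\[
(r_2,\;n^{\frac12}),\qquad(r_3,\;n^{\frac13}),\qquad(k_3,\;n^{\frac23}),\qquad\left(\tfrac n2-3r,\;n^{\frac23}\right).
\]
For each $0<\varepsilon<1$ there is $0<\gamma<1$ such that $|Y-\nu|\ge\varepsilon\nu$ with probability $\O(\gamma^\nu)$. The expected values of $r_2$, $r_3$ and $r$ are, respectively,
\[
n^{\frac12}+o(n^{\frac12}),\qquad n^{\frac13}+o(n^{\frac13}),\qquad\frac n6-\frac13n^{\frac23}+o(n^{\frac23}).
\]
\end{theorem}

\begin{proof}
Let $\mathcal E$ be any condition on $(\ell_2,\ell_3,k_3)$. By the count leading to \eqref{eq:H}, at most $3nA_n\P(\mathcal E)$ subgroups of size $n$ satisfy $\mathcal E$. Both families contain at least $nA_np_n$ subgroups, and $p_n\to1$. In either family, $\mathcal E$ therefore has probability $\O(\P(\mathcal E))$, and the bounds of Lemma~\ref{lm:tails} hold up to a constant factor.

By \eqref{eq:type}, this proves the deviation bound for $r_2$, $r_3$ and $k_3$. Next, for fixed $\varepsilon'>0$, \eqref{eq:upper} with $\rho=2$ shows that $\ell_2$ and $\ell_3$ are at most $2n^{1/2}+\varepsilon'n^{2/3}$, except with probability $\O(2^{-\varepsilon'n^{2/3}})$. Taking $\varepsilon'=\varepsilon/8$ in this bound and $\varepsilon/2$ in the bound for $k_3$, the case of $\frac n2-3r$ follows from \eqref{eq:type}.

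Finally $|Y|=\O(n)$ in all cases. The mean of $|Y-\nu|$ is thus at most $\varepsilon\nu+\O(n\gamma^\nu)$ for every $\varepsilon$, and so it is $o(\nu)$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:connected} and~\ref{thm:main} contain Theorem~7.1, Corollary~7.2 and Theorem~7.3 of \cite{BNW}. Theorem~\ref{thm:type} contains their Theorem~7.4 and Corollary~7.5. In the latter, the constants $\lambda<1<\mu$ are interchanged by an evident misprint, and we have proved the intended statement.
\end{remark}

\paragraph*{Beyond $d=3$.}
For any integer $d\ge2$, define $t_d(n)$ by the exponential generating series $\exp(((1+z)^d-1)/d)$. In the proof of Proposition~\ref{prop:t}, take for $x$ the solution of $x-x^\theta=n$. Then $\delta=0$, and the same argument gives \eqref{eq:closed} with relative error $\O(n^{-1/d})$.

{\small
\begin{thebibliography}{99}

\bibitem{BNW} F.~Bassino, C.~Nicaud and P.~Weil. Statistics of subgroups of the modular group. \emph{Internat. J. Algebra Comput.} 31, 2021. Statements and numbering are quoted from the 2020 preprint, arXiv:2004.00437.

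\bibitem{BNW2} F.~Bassino, C.~Nicaud and P.~Weil. Random generation of subgroups of the modular group with a fixed isomorphism type. \emph{Electron. J. Combin.} 31(4), P4.7, 2024.

\bibitem{Bender} E.~A. Bender. An asymptotic expansion for the coefficients of some formal power series. \emph{J. London Math. Soc. (2)} 9:451--458, 1975.

\bibitem{BHPS} P.~Blasiak, A.~Horzela, K.~A. Penson and A.~I. Solomon. Dobi\'nski-type relations: some properties and physical applications. arXiv:quant-ph/0511157, 2005.

\bibitem{deBruijn} N.~G. de Bruijn. \emph{Asymptotic Methods in Analysis}. North-Holland, 1958.

\bibitem{CHM} S.~Chowla, I.~N. Herstein and W.~K. Moore. On recursions connected with symmetric groups~I. \emph{Canad. J. Math.} 3:328--334, 1951.

\bibitem{Dey} I.~M.~S. Dey. Schreier systems in free products. \emph{Proc. Glasgow Math. Assoc.} 7:61--79, 1965.

\bibitem{Dobinski} G.~Dobi\'nski. Summirung der Reihe $\sum n^m/n!$ f\"ur $m=1,2,3,4,5,\dots$ \emph{Arch. Math. Phys.} 61:333--336, 1877.

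\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Gitik} R.~Gitik. Nielsen generating sets and quasiconvexity of subgroups. \emph{J. Pure Appl. Algebra} 112:287--292, 1996.

\bibitem{Hall} M.~Hall, Jr. Subgroups of finite index in free groups. \emph{Canad. J. Math.} 1:187--190, 1949.

\bibitem{KMW} O.~Kharlampovich, A.~Miasnikov and P.~Weil. Stallings graphs for quasi-convex subgroups. \emph{J. Algebra} 488:442--483, 2017.

\bibitem{MN} T.~Monteil and K.~Nurligareev. Asymptotic probability of irreducibles I: connectedness. arXiv:2401.00818, 2024.

\bibitem{MW} L.~Moser and M.~Wyman. On solutions of $x^d=1$ in symmetric groups. \emph{Canad. J. Math.} 7:159--168, 1955.

\bibitem{Muller} T.~M\"uller. Subgroup growth of free products. \emph{Invent. Math.} 126:111--131, 1996.

\bibitem{Newman} M.~Newman. Asymptotic formulas related to free products of cyclic groups. \emph{Math. Comp.} 30:838--846, 1976.

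\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, entry A049425, with formulas by V.~Kruchinin (2011) and V.~Kot\v{e}\v{s}ovec (2012). \url{https://oeis.org/A049425}.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{Stallings} J.~R. Stallings. Topology of finite graphs. \emph{Invent. Math.} 71:551--565, 1983.

\bibitem{Wright} E.~M. Wright. A relationship between two sequences. \emph{Proc. London Math. Soc. (3)} 17:296--304, 1967.

\end{thebibliography}}

\end{document}
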